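# Quasinormal modes of a nonminimally coupled scalar field on the Self-Dual Black Hole: sharp stability window and growing frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which couplings $\xi$ to the Ricci scalar leave a scalar field of mass $\mu$ free of growing quasinormal modes on the Self-Dual Black Hole of Loop Quantum Gravity. The analysis covers all multipoles and overtones and uses no WKB approximation. A massless field is stable on every black hole of the family if and only if $-1/24\le\xi\le1/16$, and we also obtain the sharp window for every $\mu$. The conformal value $\xi=1/6$ lies outside the massless window: it destabilizes light black holes for every value of the polymeric function. We give explicit bounds on the critical coupling of individual black holes and a closed asymptotic formula for the growing frequencies.

## I. INTRODUCTION

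General Relativity predicts singularities inside black holes, and a quantum theory of gravity is expected to remove them. In Loop Quantum Gravity (LQG), one model that does so is the self-dual black hole (SDBH) [1]. Its lightest members hide their horizon behind a throat of Planck size and have been proposed as dark matter.

A perturbed black hole responds through its quasinormal modes (QNMs). Their frequencies shape the ringdown signal, and the signs of their imaginary parts decide whether perturbations decay or grow.

For the SDBH, minimally coupled scalar QNMs were computed in [2] and gravitational ones in [3, 4]. Momennia [5] refined the scalar spectrum and tested stability by time-domain integration. Santos, Cruz and Brito [6] added a mass and a coupling to the Ricci scalar. From third-order WKB frequencies with $l\le2$, at one black hole mass, they inferred stability for small parameters. They also saw the potential turn negative at larger coupling. To our knowledge, no instability threshold has been established for this field.

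On other backgrounds, curvature-induced instabilities were studied for wormholes in [7], and necessary conditions for regular black holes were given in [8]. The work closest in method is that of Sucu and Sakallı [9] on Einasto black holes. They characterize the stable couplings variationally, compute the endpoints numerically, and prove that the negative endpoint at extremality is the Breitenlohner–Freedman (BF) value.

Our goal is a necessary and sufficient criterion for the whole SDBH family. For fixed minimal-area parameter $a_0$ and field mass $\mu$, we prove that no SDBH has a growing mode if and only if

$$-\frac1{24}-\frac43a_0\mu^2\;\le\;\xi\;\le\;\Xi(a_0\mu^2),\qquad \Xi(0)=\frac1{16}.\tag{I.1}$$

The function $\Xi$ is defined in Eq. (IV.1) by a one-dimensional problem that contains no parameter other than $a_0\mu^2$.

Section II reviews the metric and puts its curvature in a compact form. Section III reduces stability to the sign of a quadratic form. Section IV proves Eq. (I.1) and obtains the growing frequencies, and Section V concludes. Our conventions are $\hbar=c=G=1$, signature $(-,+,+,+)$, and positive curvature for spheres.

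## II. SELF-DUAL BLACK HOLE

The metric of [1] can be written as

$$ds^2=N^2\left(-\frac{\Delta}{H}dt^2+\frac{H}{\Delta}dr^2\right)+H\,d\Omega^2,\tag{II.1}$$

$$\Delta=(r-r_+)(r-r_-),\qquad N=1+\frac{r_*}{r},\qquad H=R^2=r^2+\frac{a_0^2}{r^2}.$$

Here $r_+=2m$, $r_-=2mP^2$ and $r_*=2mP$, with $m>0$, $a_0>0$ and polymeric function $0\le P<1$. The radius $R$ is smallest at the throat $r=\sqrt{a_0}$, where $H=2a_0$.

We work in the exterior $r>r_+$, and a prime denotes $d/dr$. Define

$$f=\frac{\Delta}{r^2},\qquad z=\frac{r_*}{r},\qquad \eta=\frac{z}{1+z},\qquad y=\frac{a_0^2}{r^4+a_0^2}.$$

The function $f$ increases from 0 to 1, while $0\le z\le P$, $0\le\eta<1/2$ and $0<y<1$.

A metric $g_2+R^2d\Omega^2$ has Ricci scalar

$$\mathcal R=\mathcal R_2-\frac{4\Box_2R}{R}+\frac{2[1-(\nabla R)^2]}{R^2}.$$

With $F=\Delta/H$, we have $N^2\mathcal R_2=-F''-2(FN'/N)'$ and $N^2\Box_2R=(FR')'$. Eliminating $F''$ through $(FR^2)''=2$ gives

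$$\tfrac12N^2H\mathcal R=N^2-1-\Delta\frac{R''}{R}+H\left(\frac{rf\eta}{H}\right)'.$$

We now use

$$\frac{rR'}{R}=1-2y,\quad ry'=-4y(1-y),\quad r\eta'=-\eta(1-\eta),\quad rf'=1-z^2-f.$$

These give $\Delta R''/R=f(6y-4y^2)$ and $H(rf\eta/H)'=z-z^2-f\eta(3-\eta-4y)$. The terms combine into

$$W\equiv N^2H\mathcal R=6z-2f\,B(2y+\eta),\qquad B(k)=k(3-k).\tag{II.2}$$

Let $b=B(2y)=2y+4y(1-y)$. Then $0<b\le9/4$, and $b\ge2$ for $r\le\sqrt{a_0}$. Since $0\le B(2y+\eta)\le b+3\eta$ and $f\eta\le z$, we obtain

$$-2fb\le W\le6z.\tag{II.3}$$

The Ricci scalar that enters the potential of [6] is exactly the negative of the one in Eq. (II.2). For example, at $P=0$ we find $\mathcal R=-4a_0^2(3r^4+a_0^2)\Delta/(r^4+a_0^2)^3$, while [6] has a plus sign. Both works write the field equation as in Eq. (III.1) below, so the coupling of [6] is our $-\xi$. The case called conformal there is therefore $\xi=-1/6$.

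## III. SCALAR PERTURBATIONS AND EFFECTIVE POTENTIAL

The field obeys

$$(\Box-\mu^2-\xi\mathcal R)\Phi=0,\qquad\mu\ge0,\tag{III.1}$$

which is conformally covariant for $\mu=0$, $\xi=1/6$. Taking $\Phi$ to be $e^{-i\omega t}\psi(r)$ times a spherical harmonic of degree $l$, we get

$$-(\Delta\psi')'+U\psi=\frac{\omega^2H^2}{\Delta}\psi,\qquad U=N^2\left[l(l+1)+\mu^2H\right]+\xi W.\tag{III.2}$$

With $\Psi=R\psi$ and the tortoise coordinate $dx=H\,dr/\Delta$, this becomes

$$-\Psi_{xx}+V_{\rm eff}\Psi=\omega^2\Psi,\qquad V_{\rm eff}=\frac{\Delta U}{H^2}+\frac{R_{xx}}{R}.\tag{III.3}$$

The potential is bounded, and it tends to $0$ at the horizon and to $\mu^2$ at infinity. The operator is thus essentially self-adjoint on smooth functions of compact support, with essential spectrum $[0,\infty)$.

A QNM $\omega=\omega_R+i\omega_I$ is ingoing at the horizon and has no incoming wave at infinity. If $\omega_I>0$, then $\Psi$ decays at both ends, so $\omega=i\sigma$ with $-\sigma^2$ an eigenvalue. Conversely, each negative eigenvalue gives a growing QNM.

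A real frequency $\omega\ne0$ is impossible. The constant $\omega\,{\rm Im}(\bar\Psi\Psi_x)$ would be negative at the horizon and nonnegative at infinity.

For real $\psi$ of compact support in $r>r_+$, an integration by parts gives

$$\int\left(\Psi_x^2+V_{\rm eff}\Psi^2\right)dx=\int\left(\Delta\psi'^2+U\psi^2\right)dr\equiv Q[\psi].\tag{III.4}$$

We call the field *stable* if it has no growing mode. Every nonzero QNM then has $\omega_I<0$. Since $U$ increases with $l$, stability is equivalent to $Q\ge0$ for $l=0$.

For any smooth $g>0$ we have the identity

$$Q[\psi]=\int\left\{\Delta g^2\left[(\psi/g)'\right]^2+\left[U-\frac{(\Delta g')'}{g}\right]\psi^2\right\}dr,\tag{III.5}$$

which underlies the $S$-deformation method [10]. Stability follows if the last bracket is nonnegative for some $g$.

We will also use $s=\ln(r/\sqrt{a_0})$ and $\varphi=\sqrt{rf}\,\psi$. In these variables $y=1/(1+e^{4s})$ and

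$$Q=\int\left(\varphi_s^2+X\varphi^2\right)ds,\qquad X=\frac14-\frac{(r_+-r_-)^2}{4r^2f^2}+\frac Uf.\tag{III.6}$$

The norm is $\int\Psi^2dx=\int H^2(rf)^{-2}\varphi^2ds$.

## IV. QUASINORMAL MODES

From now on $\alpha=a_0\mu^2$. We take $l=0$ until the last part of this section.

**Positive couplings.** As $m\to0$, we have $X\to\frac14+2\alpha\cosh2s-2\xi b$, uniformly in $P$ and on bounded intervals of $s$. Define

$$\Xi(\alpha)=\inf_\varphi\frac{\int_{\mathbb R}\left[\varphi_s^2+\left(\frac14+2\alpha\cosh2s\right)\varphi^2\right]ds}{2\int_{\mathbb R}b\,\varphi^2\,ds},\tag{IV.1}$$

where $\varphi$ has compact support. If $\xi>\Xi(\alpha)$, some $\varphi$ makes the limiting form negative. The same $\varphi$ gives $Q<0$ for all sufficiently small $m$ and every $P$.

To evaluate $\Xi(0)$, note that $\varphi=y^{1/8}$ satisfies

$$-\varphi_{ss}+\left(\tfrac14-\tfrac b8\right)\varphi=\tfrac74\,y(1-y)\,\varphi>0.$$

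The analogue of Eq. (III.5) then gives $\Xi(0)\ge1/16$. For an upper bound we use $\sin(\pi s/L)$ on $[-L,0]$, where $b\ge2$. Together with $b\le9/4$, these yield

$$\frac1{16}+\frac{4\alpha}9\le\Xi(\alpha)\le\frac1{16}+\frac{\pi^2}{4L^2}+\frac\alpha2\cosh2L\qquad\text{for all }L>0.\tag{IV.2}$$

Hence $\Xi(0)=1/16$.

We next show that $0\le\xi\le\Xi(\alpha)$ implies stability for *every* $m$ and $P$. In this range the limiting form is nonnegative, so no nontrivial solution of its equation has two zeros. A linear second-order equation with this property on an open interval has a positive solution [11]. Thus there is $g_0>0$ on $0<r<\infty$ with

$$(r^2g_0')'=(\mu^2H-2\xi b)\,g_0.$$

Its logarithmic derivative $p=rg_0'/g_0$ obeys $rp'=\mu^2H-2\xi b-p-p^2$. Put $E=p-\mu R$. Since $rR'\ge-R$, wherever $E>0$ we have

$$E_s\le-E\,(E+2\mu R+1)\le-E^2.$$

If $E$ were positive at some point, it would blow up at a finite smaller value of $s$. This contradicts $g_0>0$, and therefore

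$$p\le\mu R\le\mu^2H+\tfrac14.\tag{IV.3}$$

Now return to finite $m$. Let $u=r_+/r$, $v=r_-/r$ and $c=(u+v)/2$, and choose $g=g_0e^{c}$. Then $rg'/g=p-c$, and differentiation gives

$$\frac{(\Delta g')'}{g}=f(\mu^2H-2\xi b)+Cp-\frac c2\,(rf'+C),\qquad C=rf'-2cf.$$

From $f=(1-u)(1-v)$ we find

$$rf'=u(1-v)+v(1-u),\qquad C=u^2(1-v)+v^2(1-u).$$

Consequently $0\le C\le rf'\le1-f$ and $C\le2c\,rf'$. Equation (II.3) gives $U\ge\mu^2H-2\xi fb$, so

$$U-\frac{(\Delta g')'}{g}\ge(1-f)\mu^2H-Cp+\frac c2\,rf'\ge C\left(\mu^2H-p+\tfrac14\right)\ge0.\tag{IV.4}$$

By Eq. (III.5) the field is stable. The upper endpoint in Eq. (I.1) is thus sharp for each $P$ separately.

**Negative couplings.** For $P=0$ we have $W\le0$, and every $\xi\le0$ is stable. For $P>0$ we first take $\mu=0$ and introduce $q=(r-r_+)/(r-r_-)\in(0,1)$. Then

$$Q=(r_+-r_-)\int_0^1\left(q\psi_q^2+\xi K\psi^2\right)dq,\qquad K=\frac{W}{(1-q)^2},$$

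$$u=\frac zP=\frac{1-q}{1-P^2q},\qquad\eta=\frac{P(1-q)}{(1+P)(1-Pq)},\qquad f=\frac{(1-P^2)^2q}{(1-P^2q)^2}.$$

Substitution in Eq. (II.2) gives

$$K=K_0-\frac{4fy(3-2\eta-2y)}{(1-q)^2},\qquad K_0=\frac{6P}{(1-Pq)^2}\left[1-\frac{2P(1-P)^2q}{3(1-P^2q)^2}\right].\tag{IV.5}$$

Thus $K\le K_0$, and $K\to K_0$ as $m\to\infty$. At fixed $P$, a negative coupling is therefore stable for all $m$ exactly when $\xi\ge-\lambda(P)$, where

$$\lambda(P)=\inf_\psi\frac{\int_0^1q\psi_q^2\,dq}{\int_0^1K_0\psi^2\,dq}.\tag{IV.6}$$

For explicit bounds we use $y\le a_0^2u^4/r_+^4$ and $fu^2\le(1-u)u^2\le4/27$ in Eq. (IV.5). The result is

$$\frac{6P(1-\varepsilon)}{(1-Pq)^2}\le K\le\frac{6P}{(1-Pq)^2},\qquad\varepsilon=\frac{2P}{3(1+P)^2}+\frac{8a_0^2}{27Pr_+^4}.\tag{IV.7}$$

Set $Pq=\tanh^2(\tau/2)$, so that $0<\tau<T=2\,{\rm artanh}\sqrt P$, and let $\chi=\sqrt{\sinh\tau}\,\psi$. Then

$$\frac{\int q\psi_q^2\,dq}{\int P(1-Pq)^{-2}\psi^2dq}=\frac14+\frac{\int\left[\chi_\tau^2-\chi^2/(4\sinh^2\tau)\right]d\tau}{\int\chi^2d\tau}.$$

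If $\sinh\tau$ is replaced by $\tau$, the last quotient becomes that of a flat disc of radius $T$. Its infimum is $j^2/T^2$, where $j\simeq2.4048$ is the first zero of $J_0$. Since $0\le\tau^{-2}-\sinh^{-2}\tau\le1/3$, the infimum of the left side lies between $\frac14+j^2/T^2$ and $\frac13+j^2/T^2$. It follows that

$$\lambda(P)\ge\lambda_0(P)\equiv\frac1{24}\left(1+\frac{j^2}{{\rm artanh}^2\sqrt P}\right)>\frac1{24}.\tag{IV.8}$$

If $\varepsilon<1$, Eq. (IV.7) also shows that $\mathcal R>0$ in the whole exterior. The massless field on that black hole is then stable exactly for $\xi\ge\xi_c$, with

$$\lambda_0(P)\le-\xi_c\le\frac{\lambda_0(P)+1/72}{1-\varepsilon}.\tag{IV.9}$$

Letting $m\to\infty$ gives $\lambda(P)=\dfrac{j^2}{24P}\,[1+O(P)]$.

We now restore the mass. From $H\ge2a_0$, $N^2/z\ge(1+P)^2/P$ and $W\le6z$, we get $\mu^2N^2H\ge\alpha(1+P)^2W/(3P)$. The field is therefore stable for

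$$-\lambda(P)-\frac{(1+P)^2}{3P}\,\alpha\le\xi\le0.\tag{IV.10}$$

For every $P$ this range contains $-\frac1{24}-\frac43\alpha\le\xi\le0$.

To prove sharpness, take $\xi<-\frac1{24}-\frac43\alpha$ and $r_+=\sqrt{a_0}$. At $P=1$ we have $\Delta=(r-r_+)^2$ and $U(r_+)=8\alpha+6\xi<-1/4$, which violates the near-horizon BF bound [12]. With $\rho=\ln(r/r_+-1)$ and $\psi=(r-r_+)^{-1/2}\chi(\rho)$,

$$Q=\int\left[\chi_\rho^2+\left(U+\tfrac14\right)\chi^2\right]d\rho.$$

As in [9], this is negative for a half-period of a sine on a long interval far towards $\rho=-\infty$. The support is compact, so $Q$ remains negative for $P$ slightly below 1.

This completes the proof of Eq. (I.1). For the massless field we have shown

$$\boxed{\begin{aligned}\text{stable for all }m\text{ and }P&\iff-\tfrac1{24}\le\xi\le\tfrac1{16},\\ \text{stable for all }m\text{ at fixed }P>0&\iff-\lambda(P)\le\xi\le\tfrac1{16}.\end{aligned}}\tag{IV.11}$$

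Table I applies Eq. (IV.9) to the backgrounds of [6]. The cases tabulated there have $P\le0.5$ and $0\le-\xi\le0.2$, so they are stable for every multipole, overtone and field mass. At $P=0.9$, the massless field with $-\xi=1/6$ or $0.2$ is unstable.

| $P$ | 0.1 | 0.3 | 0.5 | 0.7 | 0.9 |
|---|---|---|---|---|---|
| Lower bound on $-\xi_c$ | 2.28 | 0.678 | 0.351 | 0.206 | 0.114 |
| Upper bound on $-\xi_c$ | 2.86 | 0.829 | 0.444 | 0.269 | 0.157 |

*Table I. The two sides of Eq. (IV.9) for $m=1$ and $a_0=\sqrt3/2$, rounded outwards.*

**Conformal coupling.** We can give explicit ranges of black hole mass on both sides of the instability at $\xi=1/6$. Since $f$ increases, $\int_r^\infty dr/\Delta\le1/(rf)$. The Cauchy–Schwarz inequality then gives $rf\psi(r)^2\le\int\Delta\psi'^2dr$. By Eq. (II.3), a positive coupling is stable whenever

$$2\xi\int_{r_+}^\infty b\,\frac{dr}r=\xi\left[2y(r_+)+\ln\left(1+\frac{a_0^2}{r_+^4}\right)\right]\le1.\tag{IV.12}$$

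This is a bound of Bargmann type [13], a kind also used in [9]. For $\xi=1/6$ it holds if $r_+\ge0.37\sqrt{a_0}$, for all $P$ and $\mu$.

Suppose instead that $r_+\le10^{-4}\sqrt{a_0}$ and $\alpha\le10^{-7}$. On $-6\le s\le0$ we have

$$z<0.041,\qquad f>0.92,\qquad\frac{\mu^2N^2H}{f}<0.02,\qquad\frac{H^2}{r^2f^2}<1.2\,e^{36}a_0.$$

On the same interval, $B(2y+\eta)\ge b-\eta(1+\eta)\ge2-z$. Hence

$$X\le\frac14+0.02+\frac zf-\frac{2-z}3<-0.336.$$

The function $\varphi=\sin(\pi s/6)$ on this interval gives $Q<-0.06\int\varphi^2ds$. By the variational principle, for every $P$ there is a QNM with

$$\omega_I>3\times10^{-9}\,a_0^{-1/2}.\tag{IV.13}$$

**Growing frequencies.** Finally, let $\mu=0$ and fix $P$, $l$ and $\xi$ such that $\nu^2\equiv4\xi-(l+\frac12)^2>0$. Write $\omega=i\sigma$, $\zeta=\sigma\sqrt{a_0}$ and $s_1=\frac13\ln\zeta$. The radial equation is

$$\varphi_{ss}=Z\varphi,\qquad Z=X+f^{-2}(1+e^{4s})^2e^{-6(s-s_1)}.$$

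We consider the limit in which $\zeta$ and $(r_+/\sqrt{a_0})^3/\zeta$ both tend to zero.

At fixed $s$, $Z$ tends to $(l+\frac12)^2-2\xi b$, which is a Rosen–Morse potential [14]. Also, $Z>0$ beyond a fixed value of $s$, so the solution that decays at infinity has decreasing modulus there. After normalizing its Cauchy data, every limit of this solution is bounded as $s\to\infty$. It is therefore proportional to

$$y^{a_l}(1-y)^{i\nu/4}\,{}_2F_1\!\left(a_l-h+\tfrac{i\nu}4,\;1+a_l+h+\tfrac{i\nu}4;\;1+2a_l;\;y\right),$$

where $a_l=(2l+1)/8$ and $h=(\sqrt{1+2\xi}-1)/2$. By the connection formula at $y=1$ [15, §15.8], this behaves for $s\to-\infty$ as a multiple of $\sin(\nu s+\delta_1)$, with

$$\delta_1=\arg\frac{\Gamma(a_l-h+i\nu/4)\,\Gamma(1+a_l+h+i\nu/4)}{\Gamma(1+i\nu/2)}.$$

At fixed $s-s_1$, $Z$ tends to $e^{-6(s-s_1)}-\nu^2$. In addition,

$$U+\sigma^2H^2/\Delta\ge e^{-6(s-s_1)}-9\xi/2,$$

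which is positive from the horizon up to a fixed value of $s-s_1$. By Eq. (III.2), the solution that vanishes at the horizon has increasing $|\psi|$ there. Its normalized limits therefore keep $e^{-(s-s_1)/2}\varphi$ bounded as $s-s_1\to-\infty$. This selects the Bessel function $K_{i\nu/3}(\zeta e^{-3s}/3)$. For small argument [15, §10.45], it behaves as a multiple of

$$\sin\left[\nu s-\frac\nu3\ln\frac\zeta6+\arg\Gamma\left(1+\frac{i\nu}3\right)\right].$$

To join the two regions we use the Prüfer angle, defined by $\tan\Theta=\nu\varphi/\varphi_s$. It obeys

$$\Theta_s=\nu-\nu^{-1}(Z+\nu^2)\sin^2\Theta.$$

On $s_1\le s\le0$ we have $Z+\nu^2=O(e^{-(s-s_1)}+e^{4s})$ uniformly. So $\Theta-\nu s$ changes by only $O(e^{-S})$ across $[s_1+S,-S]$. Take $S$ large and then pass to the limit. The difference between the angles of the two solutions at $s=-S$ is, modulo $\pi$ and with arbitrarily small error,

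$$-\frac\nu3\ln\frac\zeta6+\arg\Gamma\left(1+\frac{i\nu}3\right)-\delta_1.$$

The exact difference is continuous and, by Sturm comparison, strictly decreasing in $\sigma$. A QNM occurs precisely when it is a multiple of $\pi$. Each integer $n$ in the range considered thus gives exactly one mode, and there are no other growing modes in that range:

$$\boxed{\omega_n=\frac{6i}{\sqrt{a_0}}\exp\left[-\frac3\nu\,(n\pi+\delta)\right][1+o(1)],\qquad\delta=\delta_1-\arg\Gamma\left(1+\frac{i\nu}3\right).}\tag{IV.14}$$

The error is uniform on $(r_+/\sqrt{a_0})^3/c_0\le\zeta\le c_0$ and tends to zero with $c_0$. In particular, this multipole has at least $\frac\nu\pi\ln(\sqrt{a_0}/r_+)-O(1)$ growing frequencies. The geometric spacing is the one familiar from attractive inverse-square potentials [16].

## V. CONCLUDING REMARKS

Equation (I.1) gives exactly the couplings for which the scalar field is stable on all SDBHs. The lower endpoint is set by nearly extremal horizons. The upper endpoint is set by the negative curvature between the throat and the horizon of light black holes, and it does not depend on $P$.

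The stability that [6] inferred for its tabulated parameters is now proved for all multipoles and overtones. That work also suggested that the difference between its two massless spectra, at couplings $0$ and $1/6$, may signal broken conformal symmetry. The difference only reflects $\mathcal R\ne0$, since Eq. (III.1) with $\mu=0$ and $\xi=1/6$ is conformally covariant on any background.

The instability reaches the dark matter candidates of [1], which have $m\sim10^{-5}$ and $a_0$ between about $0.2$ and $0.8$ in Planck units. If a conformally coupled scalar with $a_0\mu^2\le10^{-7}$ exists, Eq. (IV.13) bounds its e-folding time on these objects by $10^{-34}$ s. This conclusion assumes that the effective metric and Eq. (III.1) remain valid at the Planck-sized throat.

Our results concern a linear field in the exterior. We have not recomputed the damped frequencies, and the nonlinear end state of the instability remains open.

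## References

1. L. Modesto and I. Prémont-Schwarz, Phys. Rev. D **80**, 064041 (2009), arXiv:0905.3170.
2. V. Santos, R. V. Maluf and C. A. S. Almeida, Phys. Rev. D **93**, 084047 (2016).
3. M. B. Cruz, C. A. S. Silva and F. A. Brito, Eur. Phys. J. C **79**, 157 (2019); M. B. Cruz, F. A. Brito and C. A. S. Silva, Phys. Rev. D **102**, 044063 (2020).
4. S. Yang, W.-D. Guo, Q. Tan and Y.-X. Liu, Phys. Rev. D **108**, 024055 (2023).
5. M. Momennia, arXiv:2204.03259.
6. J. S. Santos, M. B. Cruz and F. A. Brito, arXiv:2103.11212.
7. P. Taylor, arXiv:1404.7210.
8. M. Karimabadi, D. Mahdavian Yekta and S. A. Alavi, arXiv:2607.19755.
9. E. Sucu and İ. Sakallı, arXiv:2612.17308.
10. A. Ishibashi and H. Kodama, Prog. Theor. Phys. **110**, 901 (2003); M. Kimura, arXiv:1706.01447.
11. P. Hartman, *Ordinary Differential Equations* (Wiley, 1964), Ch. XI, §6.
12. P. Breitenlohner and D. Z. Freedman, Ann. Phys. **144**, 249 (1982); M. Durkee and H. S. Reall, Phys. Rev. D **83**, 104044 (2011).
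13. V. Bargmann, Proc. Natl. Acad. Sci. USA **38**, 961 (1952).
14. N. Rosen and P. M. Morse, Phys. Rev. **42**, 210 (1932).
15. *NIST Digital Library of Mathematical Functions*.
16. K. M. Case, Phys. Rev. **80**, 797 (1950); V. Efimov, Phys. Lett. B **33**, 563 (1970).
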